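# Calibration-Free Quantum-Enhanced Atom Interferometry at the Cramér-Rao Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that entanglement need not cost an atom interferometer its accuracy, and that restoring accuracy costs no precision asymptotically. We allow state preparation errors of any size, varying arbitrarily from shot to shot. For one-axis-twisting (OAT), two-axis-twisting (TAT) and twist-and-turn (TNT) states, we give a feedback protocol that uses a linear readout and no model of the state. Its bias is exactly zero. Its mean-square error is at most $(1+8\eta)/\sum_kF_k$, where $F_k$ is the quantum Fisher information of the state actually prepared in shot $k$, and $\eta$ falls as $m^{-1/3}$ in the number of shots, up to a logarithm. We then allow arbitrary mixed states and unknown, drifting detectors. Given the ability to reverse the signal, a second protocol has zero bias and attains the Cramér-Rao bound of the locally time-averaged device at its best operating point. Lower bounds show that both protocols are asymptotically optimal, even against a perfectly calibrated experimenter.

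## I. Introduction

Atom interferometers are valued for accuracy, because their scale factor is set by well-controlled frequencies and times. Entanglement can improve their precision beyond the shot-noise limit [1]. It also makes the fringe depend on interaction strengths that are hard to measure and liable to drift.

Goldsmith, Hope and Haine [2] quantified this problem. If a preparation parameter $\lambda$ is mistaken for $\lambda'$, they found that maximum likelihood estimation of the phase $\varphi$ acquires a first-order bias $-(F_{\varphi\lambda}/F_{\varphi\varphi})(\lambda'-\lambda)$, where $F_{ij}$ is the Fisher information matrix. Spin-squeezed OAT states and non-Gaussian TNT states were particularly sensitive to such errors. Their remedy was to estimate $\lambda$ together with $\varphi$, which raises the single-shot variance to $(F_{\varphi\varphi}-F_{\varphi\lambda}^2/F_{\lambda\lambda})^{-1}$.

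Several other lines of work bear on this. The theory of nuisance parameters [3], its semiparametric extension [4], and its recent extension to controlled Hamiltonians [5] give optimal errors when the unknown quantities are the same in every repetition. Virtual purification reduces the bias from fluctuating noise, using joint operations on several copies [6]. Parity is known to give optimal readouts for symmetric states [7,8]. Xing, Fu and Yi [9] reach the quantum Cramér-Rao bound (QCRB) for mixed states of definite parity. Their estimator needs little knowledge of the state, but it uses identical copies and a joint measurement of parity and the squared generator. Girotti, Godley and Guţă [10] proved that measuring slightly away from a dark fringe attains the QCRB for a specified pure-state model. We know of no earlier protocol proved to be both unbiased and asymptotically optimal when the probe is unknown and changes arbitrarily between shots.

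In this paper we construct two such protocols. Section II shows that two-parameter estimation is still biased under drift, and gives a condition for exactly zero bias. Section III treats twisted states and proves a finite-sample bound at the QCRB. Section IV removes the assumptions on the state and the detector.

We borrow several tools. Two-sided fringe locking is standard in atomic clocks [11], and signal reversal is standard in gravimetry [12]. Random offsets have been used to debias phase estimation algorithms [13]. That symmetry can make an unknown distribution harmless goes back to adaptive estimation of location [14]. We also use stochastic approximation [15] and exponential weighting with occasional test rounds [16]. The new contributions are the two protocols and their guarantees under drift.

## II. Quantum-enhanced atom interferometry without a state model

We consider $N$ two-mode atoms with pseudo-spin operators $\hat J_x,\hat J_y,\hat J_z$, and a constant unknown phase $\varphi$. In each shot the experimenter chooses a control phase $v$, a sign $s=\pm1$, and possibly a further setting $c$, such as an alignment pulse. Shot $k$ gives one of $d$ outcomes $x$, with probability

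$$
P_k(x|c,\theta)=\mathrm{Tr}\big[\hat M_{k,c,x}\,e^{-i\theta\hat J_y}\hat\rho_{k,c}\,e^{i\theta\hat J_y}\big],\qquad \theta=s\varphi+v. \tag{1}
$$

We call $P_k$ the *device* in shot $k$, and also allow mixtures of such responses and their limits. Every device is a trigonometric polynomial in $\theta$ of degree at most $N$. The sequence $P_1,P_2,\dots$ is unknown and arbitrary, but does not react to the experimenter's choices or outcomes. Random drift is covered by conditioning on its realisation.

We trust $v$ and $s$. The sign can be set by reversing the momentum transfer, but often no physical reversal is needed. Define the parity

$$
\hat\Pi=(-1)^{N/2-\hat J_x},\qquad \hat\Pi\hat J_y\hat\Pi=-\hat J_y .
$$

If the state and measurement commute with $\hat\Pi$, then $P_k$ is even in $\theta$. The choice $(s,v)$ is then equivalent to $(+1,sv)$, which is only a change of control phase. Some such assumption is unavoidable. Without symmetry or reversal, a preparation error that rotates the state about $\hat J_y$ cannot be distinguished from the signal.

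For an estimator $\tilde\varphi$, we take the error $\tilde\varphi-\varphi$ modulo $2\pi$ in $[-\pi,\pi]$, giving an error of magnitude $\pi$ a random sign. Its mean is the bias $\sigma_B$, and its mean square is the MSE.

### A. Residual bias of two-parameter estimation

Fitting $\lambda$ does not protect against drift, because the averaged state leaves the fitted family. Two atoms suffice to show this. With a suitable sign convention, their TAT state has $\langle\hat J_x\rangle=\cos2\lambda$ and $2\langle\hat J_y^2\rangle=1+\sin2\lambda$. A $\hat J_x$ readout gives

$$
P(0)=\tfrac12(1+\sin2\lambda)\sin^2\varphi,\qquad P(1)-P(-1)=\cos2\lambda\cos\varphi .
$$

Let $\lambda$ alternate between $\lambda_0\pm\Delta$, and write $C_0=\cos2\lambda_0$ and $S_0=\sin2\lambda_0$. Averaging multiplies $C_0$ and $S_0$ by $\cos2\Delta$. The averaged probabilities are then fitted exactly by a nearby pair $(\varphi+\sigma_B,\lambda_0+\chi/2)$, to which the local likelihood maximum converges. To leading order,

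$$
C_0\chi+2(1+S_0)\cot\varphi\;\sigma_B=-2\Delta^2S_0,\qquad
S_0\chi+C_0\tan\varphi\;\sigma_B=2\Delta^2C_0 .
$$

Eliminating $\chi$ gives

$$
\sigma_B=\frac{2\Delta^2}{C_0^2\tan\varphi-2S_0(1+S_0)\cot\varphi}+O(\Delta^4), \tag{2}
$$

for $0<\varphi<\pi/2$ wherever the denominator is nonzero. This bias does not integrate down.

### B. Removing bias exactly

Both protocols begin with $m_0$ pilot shots, which give a rough estimate $\varphi_0$. We draw a uniform angle $u$ and a fair sign $\sigma$, and apply a rough estimator to the phase $\psi=\sigma(\varphi-u)$. If it returns $\tilde\psi$, we set $\varphi_0=u+\sigma\tilde\psi$. Since $\psi$ is uniform and independent of $\sigma$, the error

$$
\epsilon_0=\varphi-\varphi_0=\sigma(\psi-\tilde\psi)
$$

is symmetrically distributed, whatever the devices are.

The $m$ main shots use independent fair signs $s_k$ and total phases $\theta_k=s_k\epsilon_0+v_k'$. Here $v_k'$ may depend on $s_k$ and on earlier main shots. The final estimate is $\tilde\varphi=\varphi_0+Y$.

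**Lemma.** *Suppose that reversing all the $s_k$, with the outcomes and other random choices held fixed, leaves every $c_k$ and $v'_k$ unchanged and reverses $Y$. Then $\sigma_B=0$ for every $\varphi$, every $m$ and every sequence of devices.*

To prove this, reverse $\epsilon_0$ and all the $s_k$ together. This preserves their distribution. It leaves every $c_k$ and $\theta_k$ unchanged, and hence the probability of every sequence of outcomes. It reverses the error $Y-\epsilon_0$. The error is therefore symmetrically distributed.

The harder task is to meet this condition without losing precision.

## III. Arbitrary state preparation error in twisted states

The OAT, TAT and TNT sequences of Ref. [2] start from the coherent state along $x$. They are generated by $\hat J_z^2$, $\hat J_y\hat J_z+\hat J_z\hat J_y$ and $\hat J_x$, all of which commute with $\hat\Pi$. Whatever the strengths, timings and fluctuations of these terms, the state is therefore *even*: $\hat\Pi\hat\rho_k=\hat\rho_k$.

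Call a shot a *click* if the parity measured after the interferometer is odd. Experimentally, this means an odd number of atoms in one output port. For any even state, pure or mixed, the click probability and quantum Fisher information (QFI) are

$$
p_k(\theta)=\langle\sin^2(\theta\hat J_y)\rangle_k,\qquad F_k=4\langle\hat J_y^2\rangle_k . \tag{3}
$$

These identities are known [7,9], and are rederived in Appendix B.

Near the dark fringe, $p_k\approx F_k\theta^2/4$, so the state enters only through an overall rate. Suppose we probe a randomly chosen side of the fringe. Given that a click occurs, the probability that it came from a particular side is independent of that rate. The state thus controls how often we learn something, but not what each click means.

### A. The parity lock

The protocol needs only an upper bound $L$, with $1\le L\le N$, such that

$$
4\langle\hat J_y^4\rangle_k\le L^2\langle\hat J_y^2\rangle_k\quad\text{for all }k. \tag{4}
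$$

The choice $L=N$ is always valid. For a tolerance $0<\eta\le1/10$, set

$$
w=\frac{\eta}{2L},\qquad \delta=\frac{\sqrt\eta}{L},\qquad g=\frac\delta2\Big(1+\frac{5\eta}4\Big),\qquad \ell=2\ln(5mL).
$$

The protocol is as follows.

1. Obtain $\varphi_0$ from $m_0=2\lceil 9L^2\ell/(N\eta^2)\rceil$ shots of the ideal unentangled interferometer (Appendix A). Set $Y=0$ and $n=0$.
2. In each of $m$ entangled shots, draw a fair sign $s$ and measure parity at $\theta=s(\varphi-\varphi_0-Y)+\delta$.
3. After a click, increase $n$ by one, add $sg/n$ to $Y$, and clip $Y$ to $[-w,w]$. Otherwise do nothing.
4. Output $\tilde\varphi=\varphi_0+Y$.

No physical reversal is required, because $p_k$ is even.

**Result 1.** *Let $\hat\rho_1,\dots,\hat\rho_m$ be any even states satisfying Eq. (4), and let $\mathcal F=\sum_kF_k$. The parity lock has $\sigma_B=0$. If $\mathcal F\ge18L^2\ell/\eta^3$, then for every $\varphi$,*

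$$
\mathrm{MSE}\le\frac{1+8\eta}{\mathcal F}. \tag{5}
$$

*Under the same condition, any protocol using these $m+m_0$ ensembles obeys*

$$
\sup_\varphi\mathrm{MSE}\ge\frac1{(1+\eta)\mathcal F+2N+\pi^2}, \tag{6}
$$

*even if it knows every $\hat\rho_k$ and measures them collectively.*

Zero bias follows from the Lemma, since $v_k'=\delta-s_kY$ and $Y$ is odd in the signs. Equations (5) and (6) are derived in Appendixes B and D.

Suppose the probes are on average at least as good as unentangled atoms, so that $\mathcal F\ge mN$. We may then choose

$$
\eta=\Big(\frac{18L^2\ell}{mN}\Big)^{1/3} \tag{7}
$$

once this is at most $1/10$. The pilot takes at most $\eta m+2$ shots, and the ratio of Eq. (5) to Eq. (6) tends to one.

The lock also supplies its own error bar. Suppose $|\epsilon_0|\le w$, and stop at the $n$th click, for any $n\ge2$. Provided $\sum_kF_k$ diverges, this happens at a finite shot $\tau$, and

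$$
\mathrm{MSE}\le\frac{g^2}{n},\qquad \mathrm{MSE}\times\mathbb E\sum_{k\le\tau}F_k\le1+3\eta. \tag{8}
$$

The first bound involves only numbers chosen by the experimenter.

### B. OAT, TAT and TNT

Result 1 applies equally to spin-squeezed and non-Gaussian states. The bias and excess noise found for TNT in Ref. [2] therefore belong to the estimation strategy used there, and are avoidable.

The same is true of the sensitivity of OAT to misalignment. Let $V_-$ and $V_+$ be the smallest and largest spin variances perpendicular to $x$, and let $\xi^2=NV_-/\langle\hat J_x\rangle^2$. If the alignment rotation is wrong by $\vartheta$, a method of moments estimator with the correct contrast has single-shot variance

$$
\frac{\xi^2}{N}\Big(\cos^2\vartheta+\frac{V_+}{V_-}\sin^2\vartheta\Big).
$$

The lock instead attains, asymptotically,

$$
\frac1F=\frac1{4(V_+\cos^2\vartheta+V_-\sin^2\vartheta)}\le\frac{\xi^2}{N\cos^2\vartheta},
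$$

where we used $V_+V_-\ge\langle\hat J_x\rangle^2/4$. The large factor $V_+/V_-$ is absent.

For OAT without a final rotation, the moments of Ref. [17] give

$$
F=N+\tfrac12N(N-1)\big[1-\cos^{N-2}(2\lambda)\big].
$$

If $N\ge4$ and $N^{-1/2}\le\lambda\le\pi/4$, then $\cos^{N-2}(2\lambda)\le e^{-2\lambda^2(N-2)}\le e^{-1}$, so $F\ge0.31N^2$. The twisting strength may thus jump anywhere in this range on every shot. With $L=N$ and Eq. (7), the lock remains unbiased, and $\mathrm{MSE}\le(1+8\eta)/(0.31\,mN^2)$.

### C. Dependence on atom number

By Eq. (7), the QCRB is approached once $m\gg(L^2/N)\ln(mL)$. When $\hat J_y$ is approximately Gaussian, we may take $L^2\approx3F$. Up to the logarithm, the required number of shots is then set by the quantum gain $F/N$, whatever the atom number.

This scale cannot be improved in general. Appendix D gives states satisfying Eq. (4) for which any protocol with $m_0\le L^2/(4\pi^2N)$ unentangled shots has worst-case MSE at least $m\pi^2/(4\mathcal F)$, even with perfect calibration.

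Our numerical constants are conservative. At $\eta=0.1$, the condition in Result 1 calls for at least several hundred thousand shots. Equation (8) has no such threshold, and is the more relevant statement once the phase has been localised.

## IV. Arbitrary error in both preparation and detection

Atom loss and detection noise degrade a parity signal, and some preparation errors do not conserve parity. We now allow arbitrary devices, with $N$ and $d$ fixed and a finite or countable set of settings $c=1,2,\dots$.

A *strategy* $\alpha=(c,\delta,f)$ consists of a setting, an operating phase and a real score $f(x)$. Define

$$
a(P,\alpha)=\sum_xf(x)\,\partial_\theta P(x|c,\delta),\qquad b(P,\alpha)=\sum_xf(x)^2P(x|c,\delta),\qquad R=2a-b .
$$

Maximising $R$ over each $f(x)$ gives the classical Fisher information, a standard variational formula (see Ref. [18] for its quantum form). The best information the device offers is therefore

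$$
F^*(P)=\sup_\alpha R(P,\alpha)=\sup_{c,\theta}\sum_{x:P>0}\frac{(\partial_\theta P)^2}{P}\le N^2. \tag{9}
$$

The useful feature of $R$ is that it is linear in the device. It can be estimated from single shots, and it adds correctly over a drifting sequence.

To state the result, we let the sequence of devices depend on $m$, and describe it by its local time average. This is a measurable family of devices $\bar P_t$, $0\le t\le1$, such that for all $t,x,c,\theta$,

$$
\frac1m\sum_{k\le tm}P_k(x|c,\theta)\longrightarrow\int_0^t\bar P_{t'}(x|c,\theta)\,dt'. \tag{10}
$$

This allows both slow drift and arbitrary fast fluctuations. By the Arzelà-Ascoli theorem, such a limit always exists along a subsequence of $m$.

For the pilot, we need one setting with a visible fringe. We assume a known score $f_0$, with $|f_0|\le1$, such that

$$
\kappa=\frac1{m_0}\sum_{k\in\text{pilot}}\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\theta}\sum_xf_0(x)P_k(x|1,\theta)
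\quad\text{satisfies}\quad \mathrm{Re}\,\kappa\ge\kappa_0>0. \tag{11}
$$

The constant $\kappa_0$ is independent of $m$ and need not be known. This says that the average fringe has some contrast and is displaced by less than a quarter period.

### A. Learning the operating point

Set $m_0=T=\lceil m^{3/4}\rceil$, $\gamma=m^{-1/4}$, $\beta=m^{-5/8}$ and $h=\lceil\ln m\rceil$. Let $\mathcal A$ be the finite set of strategies with

$$
c\le h,\qquad \delta\in2\pi2^{-h}\mathbb Z \pmod{2\pi},\qquad f(x)\in2^{-h}\mathbb Z\cap[-h,h].
$$

Let $h_c\le h$ be the number of settings in $\mathcal A$, and let $D(\theta)=\sum_{|l|\le N}e^{il\theta}$. After the pilot (Appendix A), divide the main shots into blocks of length $T$. In shot $k$:

1. Draw a fair sign $s_k$. Draw $\alpha_k=(c_k,\delta_k,f_k)\in\mathcal A$ with probability $\omega_k(\alpha)\propto\exp[\beta\sum_iR(\hat P_i,\alpha)]$, where the sum runs over earlier shots in the current block.
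2. With probability $1-\gamma$, take a *signal shot* ($z_k=0$). Measure with setting $c_k$ at $\theta=s_k\epsilon_0+\delta_k$, obtaining $X_k$, and put $\hat P_k=0$.
3. Otherwise take a *test shot* ($z_k=1$). Draw a setting $c'$ uniformly from the $h_c$ available and a uniform angle $v'$. Measure at $\theta=s_k\epsilon_0+v'$, obtaining $X_k$, and put

$$
\hat P_k(x|c,\theta)=\frac{h_c}{\gamma}\,\mathbf 1[c=c']\,\mathbf 1[x=X_k]\,D(\theta-v').
$$

The final estimate is

$$
\tilde\varphi=\varphi_0+\frac S{\hat A},\qquad S=\sum_k(1-z_k)s_kf_k(X_k),\qquad \hat A=(1-\gamma)\sum_ka(\hat P_k,\alpha_k). \tag{12}
$$

If $\hat A\le0$, we output $\varphi_0$.

**Result 2.** *This protocol has $\sigma_B=0$ for every $m$ and every sequence of devices. If Eqs. (10) and (11) hold and $\mathcal I=\int_0^1F^*(\bar P_t)\,dt>0$, then*

$$
\limsup_{m\to\infty}\;m\sup_\varphi\mathrm{MSE}\le\frac1{\mathcal I}. \tag{13}
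$$

*Conversely, every $\bar P_t$ is the local time average of a sequence of devices for which $\liminf m\sup_\varphi\mathrm{MSE}\ge1/\mathcal I$. This holds for every adaptive protocol with $o(m)$ additional shots, even one that knows all the devices.*

Zero bias again follows from the Lemma, because the signs enter the processing only through $S$. The bounds are derived in Appendixes C and D.

### B. Spin-squeezed and non-Gaussian states

For a static device, $\mathcal I=F^*(P)$. Complete ignorance of the state and detector then costs nothing asymptotically. This improves on the two-parameter bound of Ref. [2], since

$$
F^*\ge F_{\varphi\varphi}\ge F_{\varphi\varphi}-F_{\varphi\lambda}^2/F_{\lambda\lambda},
$$

with the second inequality strict whenever $F_{\varphi\lambda}\ne0$.

For a squeezed state read out at mid-fringe, linear scores already give $F^*\ge N/\xi^2$, with $\xi$ the squeezing as actually detected. Single-atom resolution is not needed. If alignment angles are included among the settings, the protocol tracks the best one as the twisting strength drifts.

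Finally, suppose the settings leave the state alone and provide a dense set of projective measurements. The supremum in Eq. (9) is then the QFI [18,19]. Thus $\mathcal I=\int_0^1F_Q(\bar\rho_t)\,dt$, where $\bar\rho_t$ is the locally averaged state. With signal reversal, the QCRB of this state is attainable for arbitrary unknown mixed probes.

## V. Conclusion

The conflict between entanglement and calibration-free operation identified in Ref. [2] can be removed. For every twisting sequence considered there, the parity lock has zero bias and approaches the QCRB of the states actually prepared, under errors of any size and time dependence. For general states and detectors, signal reversal and a vanishing fraction of test shots give zero bias and the optimal asymptotic error.

The results assume a constant signal and a trustworthy control phase. Result 2 also relies on a trustworthy reversal when the device lacks parity symmetry. The precision bound in Result 1 requires an ideal parity readout, while that in Result 2 is asymptotic at fixed $N$. A finite-sample bound with noisy detection and mild dependence on $N$ remains open.

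## Appendixes

Part A describes the two pilot estimates. Part B derives the upper bounds for the parity lock, and part C the upper bound for general devices. Part D derives the lower bounds.

### A. Pilot estimates

*Unentangled pilot.* Measure $\hat J_x$ on the coherent state, at $\theta=\psi$ for half the shots and at $\theta=\psi-\pi/2$ for the rest. Each atom gives an independent value $\pm1$, with mean $\cos\psi$ or $\sin\psi$ respectively. Let $W$ have these two sample means as its real and imaginary parts, and set $\tilde\psi=\arg W$.

We have $|\tilde\psi-\psi|<w$ whenever

$$
\mathrm{Im}\big[We^{-i(\psi-w)}\big]>0>\mathrm{Im}\big[We^{-i(\psi+w)}\big].
$$

These two quantities have means $\pm\sin w$. Each is a linear combination of independent signs whose squared coefficients sum to $2/(Nm_0)$. Since $Nm_0\ge4.5\,\ell/w^2$ and $w\le0.05$, Hoeffding's inequality gives

$$
\Pr(|\epsilon_0|>w)\le2e^{-Nm_0\sin^2w/4}\le2e^{-\ell}. \tag{A1}
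$$

*Uncalibrated pilot.* Use setting $c=1$ and $\theta=s_k\psi+v_k$, with independent fair signs $s_k$ and uniform angles $v_k$. Form

$$
W_\pm=\frac2{m_0}\sum_k\mathbf 1[s_k=\pm1]\,f_0(X_k)\,e^{-iv_k}.
$$

By Eq. (11), $\mathbb EW_\pm=\kappa e^{\pm i\psi}$. Let $\tilde\psi$ be the solution of $2\tilde\psi=\arg(W_+W_-^*)$ for which $\mathrm{Re}(W_+e^{-i\tilde\psi})\ge0$, breaking ties arbitrarily.

By Hoeffding's inequality, both $W_\pm$ lie within $O(\sqrt{\ln m/m_0})$ of their means, except with probability $O(m^{-2})$. For large $m$, the condition $\mathrm{Re}\,\kappa\ge\kappa_0$ then selects the correct solution, and $|\epsilon_0|=O(m^{-3/8}\sqrt{\ln m})$. Hence, uniformly in $\varphi$,

$$
\Pr(|\epsilon_0|>m^{-1/3})=O(m^{-2}). \tag{A2}
$$

### B. Deriving Equations (3), (5) and (8)

For an even state,

$$
\mathrm{Tr}\big[e^{i\theta\hat J_y}\hat\Pi e^{-i\theta\hat J_y}\hat\rho\big]=\mathrm{Tr}\big[e^{2i\theta\hat J_y}\hat\Pi\hat\rho\big]=\langle\cos2\theta\hat J_y\rangle,
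$$

where the last step uses that the left side is real. This gives $p_k$. In the eigenbasis of $\hat\rho$, with eigenvalues $r_i$,

$$
F=2\sum_{r_i+r_j>0}\frac{(r_i-r_j)^2}{r_i+r_j}\,|\langle i|\hat J_y|j\rangle|^2 .
$$

The operator $\hat J_y$ maps the support of $\hat\rho$ into the odd subspace, which lies in its kernel. The sum is therefore $4\langle\hat J_y^2\rangle$. Also, $\langle\hat J_y^2\rangle^2\le\langle\hat J_y^4\rangle$ and Eq. (4) imply $F_k\le L^2$.

*Click rate.* Condition on a pilot with $|\epsilon_0|\le w$. The current error $\epsilon=\epsilon_0-Y$ then always satisfies $|\epsilon|\le2w$. Thus $\epsilon^2\le\eta\delta^2$, and $L^2\delta^2=\eta$. Given the past, shot $k$ clicks with probability

$$
q_k=\tfrac12\big[p_k(\delta+\epsilon)+p_k(\delta-\epsilon)\big].
$$

From $y^2-y^4/3\le\sin^2y\le y^2$ and Eq. (4),

$$
\frac{F_k}4\Big[\delta^2+\epsilon^2-\frac{L^2}{12}(\delta^4+6\delta^2\epsilon^2+\epsilon^4)\Big]\le q_k\le\frac{F_k}4(\delta^2+\epsilon^2).
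$$

On the left, the terms containing $\epsilon$ have a nonnegative sum. Therefore

$$
\frac{F_k\delta^2}4\Big(1-\frac\eta{12}\Big)\le q_k\le\frac{F_k\delta^2}4(1+\eta). \tag{B1}
$$

*Information in a click.* The mean sign, given the past and a click, is

$$
r=\frac{p_k(\delta+\epsilon)-p_k(\delta-\epsilon)}{2q_k}=\frac{\langle\sin(2\delta\hat J_y)\sin(2\epsilon\hat J_y)\rangle_k}{2q_k}.
$$

For all real $y$ and $z$,

$$
\frac{\sin y}y\,\frac{\sin z}z=\mathbb E\cos(yU+zU')\ge1-\frac{y^2+z^2}6,
$$

where $U$ and $U'$ are independent and uniform on $[-1,1]$. Together with Eq. (4), this gives

$$
\epsilon\,\langle\sin(2\delta\hat J_y)\sin(2\epsilon\hat J_y)\rangle_k\ge F_k\delta\epsilon^2\Big[1-\frac{\eta(1+\eta)}6\Big].
$$

Using the upper bound in Eq. (B1) and $\eta\le1/10$,

$$
\epsilon r\ge\frac{2\epsilon^2}\delta\,\frac{1-\eta(1+\eta)/6}{1+\eta}\ge\frac{\epsilon^2}g. \tag{B2}
$$

The state has dropped out.

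*Contraction.* Clipping cannot increase the error, because $\epsilon_0\in[-w,w]$. If the shot produces the $n$th click, the new error $\epsilon'$ therefore obeys

$$
\mathbb E\,\epsilon'^2\le\epsilon^2-\frac{2g}n\epsilon r+\frac{g^2}{n^2}\le\Big(1-\frac2n\Big)\epsilon^2+\frac{g^2}{n^2}.
$$

Multiplying by $n(n-1)$ gives

$$
n(n-1)\,\mathbb E\,\epsilon'^2\le(n-1)(n-2)\epsilon^2+g^2\,\frac{n-1}n .
$$

Nothing changes on other shots. It follows that

$$
G=n(n-1)\epsilon^2-g^2\max(n-1,0)
$$

is a supermartingale starting at zero.

Up to the $n$th click, $G$ is bounded, so optional stopping gives $\mathbb E\epsilon^2\le g^2/n$. Also $n=\mathbb E\sum_{k\le\tau}q_k$. By Eq. (B1), the product in Eq. (8) is at most $(1+5\eta/4)^2/(1-\eta/12)\le1+3\eta$. This proves Eq. (8).

*Fixed number of shots.* Let $\nu=\delta^2\mathcal F/4$. By hypothesis, $\nu\ge4.5\,\ell/\eta^2$. After $m$ shots, the supermartingale and Eq. (B1) give

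$$
\mathbb E[n(n-1)\epsilon^2]\le g^2\,\mathbb En\le g^2\nu(1+\eta). \tag{B3}
$$

By the lower bound in Eq. (B1), $n$ stochastically dominates a sum of independent Bernoulli variables with total mean $\nu_-=\nu(1-\eta/12)$. With $n_*=(1-\eta)\nu_-$, the Chernoff bound gives

$$
\Pr(n\le n_*)\le e^{-\eta^2\nu_-/2}\le e^{-\ell}.
$$

Since $\ell\ge3$, we have $\nu\eta^2/12\ge1$, and so $n_*-1\ge\nu(1-13\eta/12)$. On the event $n>n_*$ we have $n(n-1)\ge(n_*-1)^2$. By Eq. (B3), this event contributes at most

$$
\frac1{\mathcal F}\,\frac{(1+5\eta/4)^2(1+\eta)}{(1-13\eta/12)^2}\le\frac{1+7.6\,\eta}{\mathcal F}
$$

to the MSE. The last inequality holds because the function of $\eta$ is convex, equals $1$ at $\eta=0$, and is below $1.76$ at $\eta=0.1$.

The squared error is at most $1$ when the pilot succeeds, and at most $\pi^2$ when it fails. By Eq. (A1), the remaining events contribute at most

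$$
(1+2\pi^2)e^{-\ell}\le\frac1{m^2L^2}\le\frac1{m\mathcal F}.
$$

Finally, $m\ge\mathcal F/L^2\ge18/\eta^3$, so $1/m<0.4\,\eta$. This proves Eq. (5).

### C. Deriving Equation (13)

Fix $0<\Phi<\mathcal I$. The notation $\tilde O$ hides powers of $\ln m$ and constants independent of $m$ and $\varphi$. Condition on a pilot with $\epsilon=\epsilon_0$ satisfying $|\epsilon|\le m^{-1/3}$. We use Bernstein's inequality: the $j$th derivative of a trigonometric polynomial of degree $N$ is bounded by $N^j$ times its maximum modulus.

*A comparison schedule.* The sets $\mathcal A$ increase with $m$, and their union is dense among all strategies. Enumerate this union, starting with a zero score. The maximum of $R(\bar P_t,\alpha)$ over the first $j$ elements is nonnegative and increases to $F^*(\bar P_t)$. By monotone convergence, its integral exceeds $\Phi$ for some $j$.

A maximiser is a measurable function of $t$ with finitely many values, so it agrees with a step function outside a set of arbitrarily small measure. There is therefore a step function $\alpha(t)$, with values in $\mathcal A$ for all large $m$, such that

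$$
\int_0^1R(\bar P_t,\alpha(t))\,dt>\Phi .
$$

Let $\alpha_k^*$ be its value at the start of the block containing shot $k$. This differs from $\alpha(k/m)$ on only $O(T)=o(m)$ shots. Define

$$
\tilde P_k(x|c,\theta)=\tfrac12\big[P_k(x|c,\theta+\epsilon)+P_k(x|c,\theta-\epsilon)\big].
$$

By Bernstein's inequality, $R(\tilde P_k,\alpha_k^*)=R(P_k,\alpha_k^*)+O(\epsilon^2)$. The convergence in Eq. (10) extends to $\theta$-derivatives because the degree is bounded. Linearity of $R$ then gives

$$
\frac1m\sum_kR(\tilde P_k,\alpha_k^*)\longrightarrow\int_0^1R(\bar P_t,\alpha(t))\,dt>\Phi. \tag{C1}
$$

*Test shots.* Convolution with $D$ reproduces trigonometric polynomials of degree at most $N$. For every setting in $\mathcal A$, this gives

$$
\mathbb E[\hat P_k\mid\text{past},\alpha_k]=\tilde P_k .
$$

On $\mathcal A$, both $|a(\hat P_k,\alpha)|$ and $|R(\hat P_k,\alpha)|$ are at most $H=\tilde O(m^{1/4})$. Define

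$$
A=\sum_k(1-z_k)\,a(\tilde P_k,\alpha_k),\qquad V=\sum_k(1-z_k)\,b(\tilde P_k,\alpha_k).
$$

Each of the following three quantities is a sum of martingale differences of size $\tilde O(m^{1/4})$:

$$
\hat A-A,\qquad
\sum_k\big[R(\hat P_k,\alpha_k^*)-R(\tilde P_k,\alpha_k^*)\big],\qquad
2A-V-(1-\gamma)\sum_k\sum_\alpha\omega_k(\alpha)R(\hat P_k,\alpha).
$$

By the Azuma-Hoeffding inequality, all three are $\tilde O(m^{3/4})$ on an event $\mathcal E$ of probability $1-O(m^{-2})$.

*Learning.* We use the exponential-weights bound [16]. For any sequence of at most $T$ rewards bounded by $H$ in modulus, and any fixed $\alpha^*\in\mathcal A$,

$$
\sum_k\sum_\alpha\omega_k(\alpha)R(\hat P_k,\alpha)\ge\sum_kR(\hat P_k,\alpha^*)-\frac{\ln|\mathcal A|}\beta-\frac{\beta TH^2}2 .
$$

Since $\ln|\mathcal A|=O(\ln m)$, the loss is $\tilde O(m^{5/8})$ per block and $\tilde O(m^{7/8})$ in total. Combining this with Eq. (C1), we find that on $\mathcal E$, for large $m$,

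$$
2A-V\ge m\Phi .
$$

Hence $A\ge m\Phi/2$. Using also $A^2\ge V(2A-V)$,

$$
\frac V{A^2}\le\frac1{m\Phi},\qquad \frac{\hat A}A=1+\tilde O(m^{-1/4}). \tag{C2}
$$

*Signal shots.* Let $\mathcal G$ consist of the pilot, all $\alpha_k$ and $z_k$, and all data from test shots. The event $\mathcal E$ and the numbers $A$, $V$ and $\hat A$ are determined by $\mathcal G$. The learning rule never uses the signs or outcomes of signal shots. Given $\mathcal G$, the signal shots are therefore independent, and

$$
\mathrm{Var}(S\mid\mathcal G)\le V .
$$

Write $\mu_k(\theta)=\sum_xf_k(x)P_k(x|c_k,\theta)$. A signal shot contributes to $S$ a term with conditional mean

$$
\tfrac12\big[\mu_k(\delta_k+\epsilon)-\mu_k(\delta_k-\epsilon)\big].
$$

By the trapezoidal rule and Bernstein's inequality, this differs from $\epsilon\,a(\tilde P_k,\alpha_k)$ by at most $hN^3|\epsilon|^3/3$. Thus $\mathbb E[S\mid\mathcal G]=\epsilon A+\tilde O(1)$. On $\mathcal E$, Eq. (C2) gives

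$$
\mathbb E\big[(S/\hat A-\epsilon)^2\mid\mathcal G\big]\le\frac V{\hat A^2}+\Big[\epsilon\Big(\frac A{\hat A}-1\Big)+\tilde O(m^{-1})\Big]^2\le\frac{1+o(1)}{m\Phi}+\tilde O(m^{-7/6}).
$$

Reducing the error modulo $2\pi$ cannot increase it. By Eq. (A2), failure of the pilot or of $\mathcal E$ adds $O(m^{-2})$ to the MSE. Letting $\Phi\to\mathcal I$ proves Eq. (13).

### D. Lower bounds

We use the van Trees inequality [20]. If the Fisher information of the complete record is at most $I$ for all $\varphi$, the prior-averaged MSE of any estimator is at least $1/(I+I_0)$. Here $I_0$ is the Fisher information of a smooth prior that vanishes at its endpoints.

The prior $\cos^2(\pi\varphi/2)$ on $[-1,1]$ has $I_0=\pi^2$. Clipping an estimate in $[-\pi,\pi]$ to $[-1,1]$ cannot increase its circular distance to a point of that interval, because $\pi-1>2$. The inequality therefore applies to our MSE, and

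$$
\sup_\varphi\mathrm{MSE}\ge\frac1{I+\pi^2}. \tag{D1}
$$

*Equation (6).* For even states, control phases and reversals can be absorbed into the measurement. Any protocol is then a measurement on the product of the encoded states. Its Fisher information is at most the total QFI [19], which is

$$
\mathcal F+Nm_0\le(1+\eta)\mathcal F+2N .
$$

Equation (D1) gives Eq. (6).

*The converse in Result 2.* Take $P_k=m\int_{(k-1)/m}^{k/m}\bar P_t\,dt$, which satisfies Eq. (10). By Eq. (9), $F^*$ is a supremum of linear functionals, so $\sum_kF^*(P_k)\le m\mathcal I$. The Fisher information of an adaptive record is the sum of the expected conditional informations of its shots. It is therefore at most $m\mathcal I+o(m)N^2$, and Eq. (D1) gives the claim.

*The number of unentangled shots.* Let $L\ge2$ have the same parity as $N$. In every main shot, prepare

$$
\frac{1+\hat\Pi}{\sqrt2}\,\big|J_y=L/2\big\rangle .
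$$

This state is even, satisfies Eq. (4), and has $F_k=L^2$. Its encoded density matrix is identical at $\varphi$ and $\varphi+2\pi/L$, so only the unentangled shots can distinguish these phases. Their squared overlap is

$$
\cos^{2Nm_0}(\pi/L)\ge1-\frac{\pi^2Nm_0}{L^2}.
$$

If $m_0\le L^2/(4\pi^2N)$, the trace distance between the two cases is at most $1/2$. For one of the two phases, any estimate is then wrong by at least $\pi/L$ with probability at least $1/4$. Hence

$$
\sup_\varphi\mathrm{MSE}\ge\frac{\pi^2}{4L^2}=\frac{m\pi^2}{4\mathcal F},
$$

as stated in Section III C.
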